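# A short proof of Plebanek's theorem on positive embeddings of C(K) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plebanek described how a compact space $K$ is built from continuous images of closed subsets of $L$ when $C(K)$ embeds into $C(L)$ by a positive operator. We prove his theorem in one page, with the same constants, using only Urysohn's lemma and compactness. In a separate section we use the same method to show that his decomposition theorem (with a worse constant) and his π-base theorem hold for all isomorphic embeddings.

## 1. Introduction

Throughout, $K$ and $L$ are nonempty compact Hausdorff spaces and functions are real-valued. We write $C_+(K)$ for the nonnegative functions in $C(K)$. A linear operator $T:C(K)\to C(L)$ is *positive* if it maps $C_+(K)$ into $C_+(L)$.

Let $\operatorname{ci}(L)$ be the class of compact Hausdorff spaces that are continuous images of closed subsets of $L$. It contains the empty space and every closed subset of each of its members. A set-valued map $\varphi$ from $L$ to $K$, with empty values allowed, is *upper semicontinuous* if $\{y:\varphi(y)\cap F\ne\emptyset\}$ is closed for every closed $F\subseteq K$.

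The following statement collects the main results of [9]: Proposition 4.2 (for the surjective map), Theorem 4.4, Corollary 4.5 and Theorem 4.3, in the numbering of the arXiv version.

**Theorem 1 (Plebanek).** *Let $T:C(K)\to C(L)$ be a positive isomorphic embedding. Put $d=\|T\|\,\|T^{-1}\|$, and let $p$ be the least integer with $2^p>d$.*

**(A)** *There is an upper semicontinuous set-valued map $\varphi$ from $L$ to $K$ such that $|\varphi(y)|\le d$ for all $y$ and $\bigcup_{y\in L}\varphi(y)=K$.*

**(B)** *There are closed sets $K=K_1\supseteq K_2\supseteq\dots\supseteq K_p$ such that $K_p\in\operatorname{ci}(L)$ and, for $i<p$, every $x\in K_i\setminus K_{i+1}$ has an open neighbourhood $U$ with $\overline U\cap K_i\in\operatorname{ci}(L)$.*

**(C)** *The nonempty open sets whose closures belong to $\operatorname{ci}(L)$ form a π-base of $K$. That is, every nonempty open set contains one of them.*

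**(D)** *The tightness of $K$ is at most that of $L$. If $L$ is Fréchet, sequential or sequentially compact, then so is $K$.*

### Previous work

Without assuming positivity, Holsztyński [4] proved that $K\in\operatorname{ci}(L)$ when $d=1$, and Jarosz [5] proved it when $d<2$. Plebanek [10] obtained (C) for surjective isomorphisms that need not be positive. The deduction of (D) from (A) is partly due to Okunev [7]. Later papers on positive embeddings treat vector-valued functions [3], Cantor–Bendixson height and countable compacta [2], and Miljutin's theorem [6].

The simplest earlier proof of Theorem 1 that I know is the original one; I have not been able to consult [3]. That proof first reduces to the case $T1=1$. It then studies the large atoms of the measures $T^*\delta_y$ by four separate covering and limit arguments.

### What is new

In [9], $K_i$ is the set of points at which *some* measure $T^*\delta_y$ has a large atom. It then takes work to show that $K_i$ is closed, and more work to find a neighbourhood $U$ that serves all $y$ at once.

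We define these sets instead by the norm inequalities $rf(x)\le\|Tf\|$, which mention no point of $L$. They are then closed by definition. A point outside one of them comes with a single function that violates the inequality, and a level set of this function supplies $U$. The passage back to points of $L$ is one short lemma.

| Step | In [9] | Here |
|---|---|---|
| Reduction to $T1=1$ | Zorn's lemma and reweighting | not needed |
| Riesz representation, regularity of measures | used throughout | not needed |
| $K_i$ is closed | finite-subcover argument | by definition |
| $\varphi$ is upper semicontinuous | another finite-subcover argument | its graph is closed by definition |
| $\varphi$ is onto | cluster point of a net of measures | Lemma 3 |
| Finding $U$ | subnet argument by contradiction | explicit level set |

Up to normalisation, the resulting sets and the map $\varphi$ are Plebanek's, as is the idea of doubling the threshold. The finite-intersection argument in Lemma 3 is modelled on the classical peak-set proof of Holsztyński's theorem.

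The method also gives the following result, which I have not found in the literature. It contains the main theorem of [10] and removes the surjectivity assumed there.

**Theorem 2.** *Let $T:C(K)\to C(L)$ be any isomorphic embedding, and put $d=\|T\|\,\|T^{-1}\|$. Then (C) holds, and (B) holds with some $p=O(d^3\log(2d))$ depending only on $d$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is needed only for Theorem 2.

## 2. Proof of (A), (B) and (C)

For any positive operator $T:C(K)\to C(L)$ and any $r>0$, put

$$
\begin{aligned}
K_T(r)&=\{x\in K:\ rf(x)\le \|Tf\|\ \text{ for all } f\in C_+(K)\},\\
R_T(r)&=\{(x,y)\in K\times L:\ rf(x)\le Tf(y)\ \text{ for all } f\in C_+(K)\}.
\end{aligned}
$$

Both are intersections of closed sets, so both are compact. They decrease as $r$ increases.

**Lemma 3.** *If $x\in K_T(r)$, then $(x,y)\in R_T(r)$ for some $y\in L$.*

*Proof.* For each $f\in C_+(K)$ with $f(x)=1$, the compact set $L_f=\{y:Tf(y)\ge r\}$ is nonempty, since $\max Tf=\|Tf\|\ge r$. By positivity, $L_{\min(f,g)}\subseteq L_f\cap L_g$. Hence all these sets have a common point $y$. Scaling gives $rf(x)\le Tf(y)$ for every $f\in C_+(K)$ with $f(x)>0$, and the case $f(x)=0$ is just positivity. ∎

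We need one inequality. Suppose that $(x_1,y),\dots,(x_n,y)$ are distinct points of $R_T(r)$. Choose disjointly supported continuous functions $h_j:K\to[0,1]$ with $h_j(x_j)=1$. Then for every $f\in C_+(K)$,

$$
r\sum_{j=1}^n f(x_j)\ \le\ \sum_{j=1}^n T(h_jf)(y)\ \le\ Tf(y)\ \le\ \|Tf\|. \tag{1}
$$

Now let $T$ be as in Theorem 1, multiplied by a positive constant so that $\|f\|\le\|Tf\|\le d\|f\|$. Then $K_T(1)=K$.

**Proof of (A).** Put $\varphi(y)=\{x:(x,y)\in R_T(1)\}$. These sets cover $K$ by Lemma 3. Each has at most $d$ points, by (1) with $f=1$. If $F\subseteq K$ is closed, then $\{y:\varphi(y)\cap F\neq\emptyset\}$ is the projection of the compact set $R_T(1)\cap(F\times L)$, so it is closed. ∎

**Proof of (B).** Put $K_i=K_T(2^{i-1})$. Fix $i$, write $r=2^{i-1}$, and for $f\in C_+(K)$ consider the open set

$$
V_f=\{x\in K:\ 2rf(x)>\|Tf\|\}.
$$

*Every compact set $A\subseteq K_i\cap V_f$ belongs to $\operatorname{ci}(L)$.* Indeed, the compact set $Q=R_T(r)\cap(A\times L)$ projects onto $A$ by Lemma 3. By (1) with $n=2$, no two distinct points of $Q$ have the same second coordinate. So $Q$ is homeomorphic to a closed subset of $L$.

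If $i=p$, then $2r>d\ge\|T1\|$. Thus $V_1=K$, and we may take $A=K_p$.

If $i<p$ and $x\in K_i\setminus K_{i+1}$, then $x\in V_f$ for some $f$, by the definition of $K_{i+1}=K_T(2r)$. Choose an open $U\ni x$ with $\overline U\subseteq V_f$, and take $A=\overline U\cap K_i$. ∎

**Proof of (C).** Let $W\subseteq K$ be nonempty and open, and take the largest $i\le p$ with $W\subseteq K_i$. If $i=p$, then $\overline W\in\operatorname{ci}(L)$. Otherwise pick $x\in W\setminus K_{i+1}$ and take $U\ni x$ from (B). The nonempty open set $U\cap W$ has its closure inside $\overline U\cap K_i\in\operatorname{ci}(L)$. ∎

## 3. Proof of (D)

This part is purely topological (compare [7] and [9, Lemma 3.1]). We use only that $\varphi$ has closed graph and that its values are finite and cover $K$.

Given $x\in K$ and $y\in L$, choose a closed neighbourhood $N$ of $x$ with $N\cap\varphi(y)\subseteq\{x\}$. For nets we then have

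$$
y_\alpha\to y\ \text{ and }\ a_\alpha\in N\cap\varphi(y_\alpha)\quad\Longrightarrow\quad a_\alpha\to x\ \text{ and }\ x\in\varphi(y), \tag{2}
$$

because $K$ is compact and every cluster point of $(a_\alpha)$ lies in $N\cap\varphi(y)$.

*Sequential compactness.* Suppose that $y_n\to y$ and $a_n\in\varphi(y_n)$. Take a cluster point $x$ of $(a_n)$ and apply (2) to the terms lying in $N$. This shows that

$$
\text{a subsequence of }(a_n)\text{ converges to a point of }\varphi(y). \tag{3}
$$

Since the values of $\varphi$ cover $K$, sequential compactness passes from $L$ to $K$.

*Tightness and the Fréchet property.* Let $A\subseteq K$ and $x\in\overline A$. Choose a net $a_\alpha\to x$ in $A$ and points $y_\alpha$ with $a_\alpha\in\varphi(y_\alpha)$. Passing to a subnet, assume that $y_\alpha\to y$. With $N$ as above, put

$$
Y=\{z\in L:\varphi(z)\cap A\cap N\ne\emptyset\},
$$

and pick $s(z)\in\varphi(z)\cap A\cap N$ for each $z\in Y$. Then $y\in\overline Y$. By (2), $s$ sends each net in $Y$ converging to $y$ to a net in $A$ converging to $x$. Applied to sequences, this transfers the Fréchet property. It also shows that $x\in\overline{s(I)}$ whenever $I\subseteq Y$ and $y\in\overline I$, which gives the bound on tightness.

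*Sequentiality.* Suppose in addition that $A$ is sequentially closed. Then so is $A\cap N$, and by (3) so is $Y$. If $L$ is sequential, then $Y$ is closed. Hence $y\in Y$ and $x=s(y)\in A$, so $A$ is closed. ∎

This completes the proof of Theorem 1.

## 4. Embeddings that are not positive

We prove Theorem 2 by applying Lemma 3 to auxiliary positive operators. Two ideas come from [10]: working on a set where $y\mapsto\|T^*\delta_y\|$ is nearly continuous, and using the ratio $3/2$ in place of $2$. In [10] that set is found using the surjectivity of $T$. Here it is found by renorming $C(K)$. In this section we identify $C(K)^*$ with the signed Radon measures on $K$ and give it the weak\* topology.

For closed $A\subseteq K$, let $\Delta A$ be the closed set of those $x\in A$ that have no open neighbourhood $U$ with $\overline U\cap A\in\operatorname{ci}(L)$. If $A$ and $A'$ are closed and $O$ is open, then

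$$
A\cap O\subseteq A'\quad\Longrightarrow\quad (\Delta^nA)\cap O\subseteq\Delta^nA'\quad\text{for all }n. \tag{4}
$$

For $n=1$ this follows by shrinking $U$ until $\overline U\subseteq O$, and the general case follows by induction. In particular, $\Delta$ is monotone.

It suffices to prove that $\Delta^nK=\emptyset$ for some $n=O(d^3\log(2d))$. Then (B) holds with $K_i=\Delta^{i-1}K$ and $p=n+1$, and (C) follows from (B) as in Section 2.

Normalise $T$ so that $\|f\|\le\|Tf\|\le d\|f\|$, and set

$$
D=d+1,\qquad c=\frac1{2D},\qquad \varepsilon=\frac c2,\qquad t=\frac{\varepsilon}{d}.
$$

Let $\nu_y=T^*\delta_y$ and $\theta(y)=1+\|\nu_y\|$, so that $1\le\theta\le D$. Define

$$
\mathcal B=\{f\in C(K):|Tf|\le\theta\text{ on }L\},\qquad M(x)=\sup_{f\in\mathcal B}f(x).
$$

The function $M$ is lower semicontinuous, and $0\le M\le D$. In Steps 1–3 we fix $f\in\mathcal B$ and consider the closed set

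$$
X_f=\{x\in K:M(x)\le f(x)+t/2\}.
$$

We shall show that

$$
\Delta^qX_f=\emptyset,\qquad\text{where $q$ is the least integer with }(3/2)^q>2D^2. \tag{5}
$$

We may assume that $X_f\neq\emptyset$.

**Step 1: a subset of $L$ that detects the points of $X_f$.** Put
$$F=\{y\in L:|Tf(y)|\ge\theta(y)-\varepsilon\}.$$
We claim that for $g\in C(K)$,

$$
x\in X_f,\quad 0\le g\le1,\quad g(x)=1\quad\Longrightarrow\quad \sup_{y\in F}|Tg(y)|\ge c. \tag{6}
$$

Let $\sigma$ denote the supremum, with $\sigma=0$ if $F$ is empty. Outside $F$ we have $|T(f+tg)|\le\theta-\varepsilon+td=\theta$. On $F$ we have $|T(f+tg)|\le\theta+t\sigma\le(1+t\sigma)\theta$. Thus $(f+tg)/(1+t\sigma)\in\mathcal B$, and

$$
f(x)+t\le(1+t\sigma)M(x)\le f(x)+t/2+t\sigma D.
$$

This gives $\sigma\ge c$. In particular, $F\ne\emptyset$.

**Step 2: a positive operator.** Let $Z$ be the set of pairs $(y,\lambda)$, with $y\in L$ and $\lambda$ a nonnegative Radon measure on $K$, such that

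$$
|Tg(y)|\le\lambda(|g|)\ \text{ for all }g\in C(K),\qquad 1+\lambda(K)\le|Tf(y)|+\varepsilon.
$$

These are closed conditions. The first says that $|\nu_y|\le\lambda$. Since $f\in\mathcal B$, the second gives $\lambda(K)\le\|\nu_y\|+\varepsilon\le D$. So $Z$ is compact, and for $(y,\lambda)\in Z$ the measure $\lambda-|\nu_y|$ is nonnegative with mass at most $\varepsilon$. Consequently,

$$
(y,\lambda),(y,\lambda')\in Z\quad\Longrightarrow\quad\lambda(\{a\})\ge\lambda'(\{a\})-\varepsilon\ \text{ for all }a\in K. \tag{7}
$$

Define a positive operator $S:C(K)\to C(Z)$ by $Sg(y,\lambda)=\lambda(g)$. Then $\|S1\|\le D$.

For every $y\in F$ the pair $(y,|\nu_y|)$ belongs to $Z$. If $x\in X_f$, $g\in C_+(K)$ and $g(x)=1$, then (6) applied to $\min(g,1)$ therefore gives $\|Sg\|\ge c$. Hence $X_f\subseteq K_S(c)$.

**Step 3: the argument of Section 2.** We show that

$$
\Delta K_S(r)\subseteq K_S(3r/2)\qquad\text{for }r\ge c. \tag{8}
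$$

Let $x\in K_S(r)\setminus K_S(3r/2)$. There are $g\in C_+(K)$ and an open $U\ni x$ such that $\frac32rg>\|Sg\|$ on $\overline U$. Put $A=\overline U\cap K_S(r)$, and let $Q\subseteq A\times L$ be the image of $R_S(r)\cap(A\times Z)$ under the map $(a,(y,\lambda))\mapsto(a,y)$. Then $Q$ is compact, and it projects onto $A$ by Lemma 3.

The relation $(a,(y,\lambda))\in R_S(r)$ means that $\lambda\ge r\delta_a$. Suppose that $(a,y),(a',y)\in Q$ with $a\ne a'$, witnessed by $\lambda$ and $\lambda'$ respectively. Then $\lambda(\{a\})\ge r$, and (7) gives $\lambda(\{a'\})\ge r-\varepsilon\ge r/2$. So

$$
\|Sg\|\ge\lambda(g)\ge rg(a)+\tfrac r2g(a')>\tfrac23\|Sg\|+\tfrac13\|Sg\|,
$$

which is impossible. Thus $Q$ projects injectively into $L$, and $A\in\operatorname{ci}(L)$. This proves (8).

Iterating (8) gives $\Delta^qX_f\subseteq K_S\big((3/2)^qc\big)$. The last set is empty because $(3/2)^qc>D\ge\|S1\|$. This proves (5).

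**Step 4: finitely many layers.** Consider the closed sets $E_j=\{x:M(x)\le D-jt/2\}$. We have $E_0=K$, and $E_m=\emptyset$ for
$$m=\lfloor 2D/t\rfloor+1=\lfloor8dD^2\rfloor+1.$$

If $x\notin E_{j+1}$, then for some $f\in\mathcal B$ the point $x$ lies in the open set $O=\{f>D-(j+1)t/2\}$. Since $E_j\cap O\subseteq X_f$, (4) and (5) give $x\notin\Delta^qE_j$. Therefore $\Delta^qE_j\subseteq E_{j+1}$ for every $j$, and so $\Delta^{qm}K=\emptyset$. As $qm=O(d^3\log(2d))$, Theorem 2 follows. ∎

**Remark.** The remaining conclusions of Theorem 1 do need positivity. Isomorphisms of $C(K)$ spaces do not preserve the Fréchet property ([8]; see [10, §6]), so (D), and with it (A), can fail.

The logarithmic bound in (B) also fails. For $n\ge2$, take $K=[0,\omega^n]$ and $L=[0,\omega]$. There is an isomorphism $C(K)\to C(L)$ with $d<2n+1$ ([1]; see also [2]). A member of $\operatorname{ci}(L)$ has at most one non-isolated point. So in any chain as in (B), $K_{i+1}$ contains the second Cantor–Bendixson derivative of $K_i$, and the second derivative of $K_p$ is empty. This forces $p>n/2$.
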